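\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

\theoremstyle{plain}
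\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Levi factors of compact complex homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a complex Lie group act transitively and locally effectively on a
compact complex manifold. The simple Levi factors that can act
non-trivially on its radical are shown to be exactly those of types $A_r$,
$B_r$, $C_r$ with $r\le5$, and $D_r$ with $r\le7$. The flag manifolds which
such a factor can contribute to the base of the Tits fibration are
classified: there are four infinite series and seventeen sporadic cases.
The proof uses the Galois symmetry of the abelianized nilradical of the
fiber, which turns its module structure into a Dynkin diagram of finite or
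affine type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/H$ be a compact complex manifold on which a connected complex Lie
group $G$ acts holomorphically, transitively and locally effectively. The
normalizer $N$ of the identity component $H^0$ is the smallest parabolic
subgroup of $G$ containing $H$, see \cite{Ti1}, \cite{BR},
\cite[Chapter~3]{Ak}. This gives the {\it Tits fibration}
$$
X=G/H\ \longrightarrow\ Y=G/N
$$
over a flag manifold. Its fiber $N/H$ is parallelizable, being the
quotient of $N/H^0$ by a cocompact lattice.

We call a simple factor $S_i$ of a Levi subgroup of $G$ {\it active} if it
acts non-trivially on the radical of $G$. Put $P_i=S_i\cap N$. If no
factor of $Y$ comes from an active $S_i$, then the Tits fibration has a
reductive structure group and $G$ splits locally into a group acting on
the base and a group acting along the fibers. Thus a basic question in the
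classification of compact homogeneous manifolds is to decide which pairs
$(S_i,P_i)$ can be active. We answer this question completely.

Pairs are considered up to local isomorphism. For $t\ge2$, denote by
$\SL(a_1,\dots,a_t)$ the special linear group together with the stabilizer
of a flag whose successive quotients have dimensions $a_1,\dots,a_t$.
Similarly, $\SO(a_1,\dots,a_t\,|\,m)$ and $\Sp(a_1,\dots,a_t\,|\,m)$ denote
the orthogonal and the symplectic group of a space of dimension
$2(a_1+\dots+a_t)+m$, together with the stabilizer of an isotropic flag
with successive quotients of dimensions $a_1,\dots,a_t$.

\begin{theorem}\label{main}
Let $S_i$ be an active factor. If $P_i=S_i$, then $S_i$ is of type $A$.
Otherwise $(S_i,P_i)$ belongs to one of the series
\begin{enumerate}
\item $\SL(a,a,\dots,a)$, where $a\ge1$;
\item $\SL(a_1,\dots,a_t)$, where the $a_j$ alternate between $a$ and $2a$,
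$a\ge1$;
\item $\SO(1,\dots,1\,|\,1)$;
\item $\SO(a_1,\dots,a_t\,|\,1)$, where the $a_j$ alternate between $1$ and
$2$, and $a_t=2$;
\end{enumerate}
or is one of the seventeen pairs
\begin{gather*}
\SL(1,3),\quad \SL(1,4),\quad \SL(1,4,1),\qquad
\Sp(4|0),\quad \Sp(2|2),\quad \Sp(4|2),\\
\SO(1|3),\quad \SO(2|3),\quad \SO(2|4),\quad \SO(4|4),\quad
\SO(1|6),\quad \SO(2|6),\quad \SO(4|6),\\
\SO(3|2),\quad \SO(4|2),\quad \SO(1,2|2),\quad \SO(1,4|2).
\end{gather*}
Conversely, each of the listed pairs is active for some compact complex
homogeneous manifold.
\end{theorem}

\begin{corollary}\label{types}
A simple group occurs as an active factor if and only if it is of type
$A_r$ or $B_r$ with arbitrary $r$, of type $C_r$ with $r\le5$, or of type
$D_r$ with $r\le7$.
\end{corollary}

In Section~\ref{two} we describe the abelianized nilradical of $N/H^0$ as
a module. The lattice gives this module a rational structure, which is
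studied in Section~\ref{three}. In Section~\ref{four} we attach a Dynkin
diagram to a Galois orbit of its composition factors and derive the list.
All pairs of the list are realized in Section~\ref{five}. The last section
contains some consequences.

The classification problem goes back to H.-C.~Wang, who treated the simply
connected and the parallelizable manifolds \cite{Wa1}, \cite{Wa2}, and to
J.~Tits \cite{Ti1}, who treated dimensions at most three. D.~Guan
classified the spaces with an invariant volume \cite{Gu1}. The closest
earlier work is his paper \cite{Gu2}, where the general case is reduced to
building blocks of three types. Extending results of M.~Otte and
J.~Potters \cite{OP}, he shows there that for a parallelizable manifold
all active factors are of type $A$. The case $P_i=S_i$ of
Theorem~\ref{main} and Proposition~\ref{aniso} below are versions of that
result. The study of the remaining blocks is also begun in \cite{Gu2}, and
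we claim no priority for the exclusion of the exceptional types. As far as
we know, the exact list, including the bounds on the rank in types $C$ and
$D$, is new.

Finally, D.~Snow and J.~Winkelmann \cite{SW} used units of number fields to
construct manifolds with active factors $\SL(1,1)$ and very large
automorphism groups. The construction of Section~\ref{five} extends theirs
from number fields to division algebras with involution.

\section{The Tits fibration}\label{two}

We may assume that $G$ is simply connected. Write
$$
\fg=(\fs\oplus\fs')\ltimes\fr,\qquad \fn=(\fp\oplus\fs')\ltimes\fr ,
$$
where $\fr$ is the radical, $\fs'$ is semisimple, $\fs=\bigoplus\fs_i$ is a
sum of simple ideals, and $\fp=\bigoplus\fp_i$ with proper parabolic
subalgebras $\fp_i\subset\fs_i$. Let $\fp=\ff\oplus\fu$ be a Levi
decomposition, $\fz$ the center of $\ff$, and $\ft\subset\ff$ a Cartan
subalgebra. Choose simple roots $\Pi$ so that the roots of $\fu$ are
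positive. The set $I\subset\Pi$ of {\it marked} roots consists of those
which are not roots of $\ff$. A subscript $i$ refers to the ideal $\fs_i$.

The fundamental coweights $\omega_\alpha^\vee$, $\alpha\in I$, form a basis
of $\fz$. We often use the fact that a nonzero dominant weight of $\fs_i$
is positive on all fundamental coweights of $\fs_i$. Recall that
$$
\fu/[\fu,\fu]=\bigoplus_{\alpha\in I}\fu_\alpha ,
$$
where $\fu_\alpha$ is the simple $\ff$-module with lowest weight $\alpha$.
If $V$ is a simple $\fs$-module with lowest weight $-\lambda$, then $\fu V$
is its unique maximal $\fp$-submodule and $V/\fu V$ is the simple
$\ff$-module with lowest weight $-\lambda$. Since $\lambda$ is dominant,
$V/\fu V$ is not isomorphic to any $\fu_\alpha$.

\begin{lemma}\label{eff}
The subalgebra $\fh$ contains no nonzero $\fs$-submodule of $\fr$.
\end{lemma}

\begin{proof}
Let $\fr_0$ be the largest such submodule. As $\fh$ is an ideal of $\fn$,
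the $\fs$-module $[\fs'+\fr,\fr_0]$ lies in $\fh\cap\fr$, and hence in
$\fr_0$. So $\fr_0$ is an ideal of $\fg$ contained in $\fh$, and it is zero.
\end{proof}

Put $\fl=\fn/\fh$ and let $L$ be the simply connected group with Lie algebra
$\fl$. Then $N/H=L/\Gamma$ for a cocompact lattice $\Gamma$. Denote by $\fm$
the nilradical of $\fl$ and set
$$
M=\fm/[\fm,\fm].
$$
Since $L$ has no compact simple factors, $\Gamma$ meets the radical and the
nilradical of $L$ in cocompact lattices \cite[Corollary~8.28]{Ra}. Hence
$\Gamma$ preserves a lattice $M_\ZZ$ in the real vector space $M$. By
cocompactness,
\begin{equation}\label{char}
\text{a holomorphic character of $L$ of modulus one on $\Gamma$ is trivial.}
\end{equation}
In particular, every element of $\fl$ has trace zero on $M$.

\begin{lemma}\label{module}
Every simple $\ff$-submodule of $M$ is isomorphic either to some
$\fu_\alpha$ or to $V/\fu V$, where $V$ is the trivial module or a simple
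$\fs$-submodule of $\fr$. Each $\fu_\alpha$ occurs at most once. The
composition factors of the $L$-module $M$ are isotypic under $\ff$.
\end{lemma}

\begin{proof}
The radical $\fz\oplus\fu\oplus\fr$ of $\fn$ maps onto the radical of $\fl$.
Let $\widetilde\fm$ be the preimage of $\fm$ in it. We have $\fp V=V$ for a
non-trivial simple $\fs$-module $V$. Therefore
$$
\widetilde\fm\ \supset\ [\fn,\fz\oplus\fu\oplus\fr]\ \supset\ \fu\oplus[\fg,\fr].
$$
Thus $\widetilde\fm$ is the sum of $\fu$, $[\fs,\fr]$ and a trivial
$\ff$-module. The map $\widetilde\fm\to M$ kills $[\fu,\fu]$ and
$[\fu,[\fs,\fr]]$, which gives the first two claims. The last one holds
because $\fl/\fm$ is a quotient of the direct sum of Lie algebras
$\ff\oplus\fs'\oplus\fr/[\fg,\fr]$.
\end{proof}

It follows that if $\fu_\alpha$ occurs in $M$, then it is a composition
factor of the $L$-module $M$ of multiplicity one, and $\fs'$ acts on it
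trivially.

\begin{proposition}\label{active}
For an ideal $\fs_i$ of $\fs$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The ideal $\fs_i$ is active.
\item[(ii)] The subalgebra $\fu_i$ is not contained in $\fh$.
\item[(iii)] Some $\fu_\alpha$ with $\alpha\in I_i$ occurs in $M$.
\end{enumerate}
Moreover, every active simple ideal of $\fs'$ acts on $M$ non-trivially.
\end{proposition}

\begin{proof}
Under (ii) the algebra $\ff_i$ acts non-trivially on $\fm$. The same holds
under (i), since $V\cap\fh\subset\fu V$ for each simple $\fs$-submodule
$V\subset\fr$ by Lemma~\ref{eff}. As $\fm$ is generated by an
$\ff$-invariant complement to $[\fm,\fm]$, the action of $\ff_i$ on $M$ is
non-trivial. If (iii) fails, then by Lemma~\ref{module} the element
$\omega_\alpha^\vee$, $\alpha\in I_i$, has negative trace on $M$, a
contradiction.

Clearly, (iii) implies (ii). It also implies (i): the element
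$\omega_\alpha^\vee$ has eigenvalue $1$ on $M$, so it has a negative
eigenvalue on some summand $V/\fu V$.

If a simple ideal $\fs''\subset\fs'$ is active, then $[\fs'',\fr]$ is a
nonzero $\fs$-module without $\fs''$-invariants. Its image in $\fm$ is
nonzero by Lemma~\ref{eff}, so $\fs''$ acts non-trivially on $\fm$ and on $M$.
\end{proof}

\section{The rational structure}\label{three}

The group $L$ acts on $M$ through a quotient $Z\times A$, where $Z$ is a
vector group and $A$ is a simply connected semisimple group acting with
finite kernel. Consider the complexification
$$
M_\ZZ\otimes\CC=M\oplus\overline M
$$
with the action of the complexified group $A\times\overline A$. Here $A$
acts trivially on $\overline M$, and $\overline A$ acts trivially on $M$.
Let $\bR$ be the Zariski closure of $\Gamma$ in
$\mathrm{GL}(M\oplus\overline M)$. It is defined over $\QQ$. By the Borel
density theorem \cite[Chapter~V]{Ra}, it projects onto the adjoint group of
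$A\times\overline A$. As $Z$ is commutative and centralizes $A$, the derived
algebra of $\mathrm{Lie}\,\bR$ equals $\fa\oplus\overline\fa$. So we obtain
a $\QQ$-form $\bA$ of the group $A\times\overline A$ acting on
$M_\ZZ\otimes\QQ$.

The group $\Gal(\overline\QQ/\QQ)$ acts in the usual way on the Dynkin
diagram of $\bA$, on its weights and on the set of its absolutely simple
factors. By the {\it field of definition} of such an object we mean the
fixed field of its stabilizer.

\begin{proposition}\label{aniso}
The group $\bA$ is anisotropic. Its absolutely simple factors are of type
$A$, and their fields of definition are totally imaginary.
\end{proposition}

\begin{proof}
We have $L=C\Gamma$ with $C$ compact, so the $L$-orbit of a nonzero vector
of $M_\ZZ$ does not accumulate at zero. A non-trivial $\QQ$-split torus of
$\bA$ would contract such a vector. Next, complex conjugation interchanges
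$A$ and $\overline A$ and thus fixes no simple factor. This shows that the
fields of definition have no real places. An anisotropic absolutely simple
group over a totally imaginary number field is of type $A$
\cite[Theorem~6.25]{PR}.
\end{proof}

We need Tits classes, see \cite{Ti2} and \cite[\S27]{KMRT}. To a number
field $F$ and a weight $\omega$ fixed by $\Gal(\overline\QQ/F)$ one assigns
an element $t_F(\omega)$ of the Brauer group of $F$. It is additive in
$\omega$, vanishes on the root lattice, and commutes with extension of $F$.
A simple module with highest weight $\omega$ can be defined over $F$ if and
only if $t_F(\omega)=0$. For the standard module of $\SL_1(\mathcal D)$ and
its dual, the classes are $\pm[\mathcal D]$. Recall also that over a number
field the index of a Brauer class is equal to its order.

\begin{lemma}\label{divis}
Let $B\cong\SL_a$ be a simple factor of $A$ with field of definition $K$,
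and let $\omega$ be the highest weight of its standard module or of the
dual one. If $\Gal(\overline\QQ/F)$ fixes $\omega$, then $a$ divides
$[F:K]\cdot\operatorname{ord}t_F(\omega)$.
\end{lemma}

\begin{proof}
Let $K'$ be the field of definition of $\omega$. Then $K\subset K'\subset F$,
and over $K'$ the factor becomes $\SL_{a/n}(D)$ for a division algebra $D$
of degree $n$. If $K'=K$, then $a=n$ by anisotropy. Otherwise $[K':K]=2$,
and the factor is the special unitary group of an anisotropic hermitian
form of rank $a/n$ over $D$, for an involution of the second kind. Since
$K$ is totally imaginary, every such form of rank at least three is
isotropic \cite[Chapter~10, \S6]{Sch}. In both cases $a$ divides $[K':K]\,n$.
Finally, $n$ divides $[F:K']\cdot\operatorname{ind}(D\otimes_{K'}F)$.
\end{proof}

\begin{lemma}\label{restr}
Let $W,W'$ be composition factors of the $L$-module $M$. Then $W$ is a
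simple $\Gamma$-module. If $W$ is $\Gamma$-isomorphic to $W'$ or to
$\overline{W'}$, then $W\cong W'$ as $L$-modules. In the second case
$\dim W=1$.
\end{lemma}

\begin{proof}
Submodules and isomorphisms for $\Gamma$ are also submodules and
isomorphisms for $\bR$, and hence for $A\times\overline A$. The group $Z$
acts on $W$ and $W'$ by characters $\chi$ and $\chi'$, which we regard as
characters of $L$. So $W$ is simple under $A$, and thus under $\Gamma$. In
the second case both $A$ and $\overline A$ act trivially on $W$ and
$\overline{W'}$. In either case $|\chi|=|\chi'|$ on $\Gamma$, and
$\chi=\chi'$ by \eqref{char}.
\end{proof}

Fix an active ideal $\fs_i$ of $\fs$ and a root $\alpha_0\in I_i$ such that
$\fu_{\alpha_0}$ occurs in $M$. The Galois group permutes the isomorphism
classes of composition factors of the $\Gamma$-module $M\oplus\overline M$
and preserves their multiplicities. Let $\mathcal O$ be the orbit of
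$\fu_{\alpha_0}$, and let $\Omega$ be the set of classes of composition
factors of $M$ that lie in $\mathcal O$. They all have the same dimension
$d$. If $\fu_\alpha\in\Omega$, we identify it with the root $\alpha$. By
Lemma~\ref{module}, the lowest $\ft_i$-weight of any
$W\in\Omega\setminus I_i$ has the form $-\lambda_W$, where $\lambda_W$ is a
dominant weight of $\fs_i$.

\begin{proposition}\label{orbit}
The set $\Omega$ contains $I_i$.
\begin{enumerate}
\item If $d=1$, then $(S_i,P_i)$ is $\SL(1,\dots,1)$ or
$\SO(1,\dots,1\,|\,1)$.
\item If $d\ge2$, then $\mathcal O=\Omega\sqcup\overline\Omega$, each
$W\in\Omega$ can be defined as an $\bA$-module over its field of definition
$F_W$, and
\begin{equation}\label{one}
\sum_{W\in\Omega\setminus I_i}\lambda_W(\omega_\alpha^\vee)=1
\qquad\text{for all }\alpha\in I_i.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$, the product of its determinants on the members of
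$\mathcal O$ is a rational algebraic unit, so it equals $\pm1$. By
Lemma~\ref{restr} and \eqref{char},
$$
\sum_{W\in\Omega}n_W\operatorname{tr}(\xi|_W)=0\qquad\text{for }\xi\in\fl,
$$
where $n_W\in\{1,2\}$ is the number of distinct $\Gamma$-modules among $W$
and $\overline W$. Take $\xi=\omega_\alpha^\vee$ with $\alpha\in I_i$. We
see that $\sum_{W\in\Omega\setminus I_i}n_W\lambda_W(\omega_\alpha^\vee)$
equals $n_\alpha$ if $\alpha\in\Omega$ and is zero otherwise. This sum is
positive for $\alpha_0$, hence for all $\alpha\in I_i$. Thus
$I_i\subset\Omega$.

If $d=1$, then no marked root of $\fs_i$ has an unmarked neighbor, so
$\fp_i$ is a Borel subalgebra. As $\ft_i$ has trace zero on $M$,
Lemma~\ref{module} shows that the sum of the simple roots of $\fs_i$ is
dominant. This happens only in types $A$ and $B$.

If $d\ge2$, then all $n_W$ are equal to $2$, which gives \eqref{one}. By
Lemma~\ref{restr}, the module $\fu_{\alpha_0}$ has multiplicity one in
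$M\oplus\overline M$, and so does every $W\in\Omega$. Hence $W$ is an
isotypic component of the semisimplification of this $\bR$-module. It is
stable under $\Gal(\overline\QQ/F_W)$, and therefore defined over $F_W$.
\end{proof}

\section{Classification of active factors}\label{four}

In this section we prove that every active pair is in the list of
Theorem~\ref{main}. The case $P_i=S_i$ follows from
Propositions~\ref{active} and~\ref{aniso}. By Proposition~\ref{orbit}, we
may assume that $d\ge2$. The algebra $[\ff_i,\ff_i]$ acts faithfully on
$\bigoplus_{\alpha\in I_i}\fu_\alpha$, so it is an ideal of $\fa$. We choose
simple roots of $\fa$ that include $\Pi_i\setminus I_i$.

Let $\Sigma$ be the set of simple roots of those simple ideals of $\fa$
which act non-trivially on some $W\in\Omega$. Let $\gamma_W$ be the lowest
weight of the $\fa$-module $W$. Define a generalized Cartan matrix
$c=(c_{jk})$ on the set $\Delta=\Omega\sqcup\Sigma$ by
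$$
c_{\beta\beta'}=\langle\beta',\beta^\vee\rangle,\quad
c_{\beta W}=\langle\gamma_W,\beta^\vee\rangle,\quad
c_{W\beta}=\max(-1,c_{\beta W}),\quad
c_{WW'}=2\delta_{WW'}.
$$
Put $x_W=1$ for $W\in\Omega$, and define $x_\beta$ for $\beta\in\Sigma$ by
$$
\sum_{W\in\Omega}\gamma_W+\sum_{\beta\in\Sigma}x_\beta\beta=0.
$$
The weights $-\gamma_W$ are dominant, so all $x_\beta$ are positive. By
construction, $(cx)_\beta=0$ for $\beta\in\Sigma$. Note that
$\Pi_i\subset\Delta$, and that
\begin{equation}\label{sum}
\sum_{W\in\Omega\setminus I_i}\lambda_W=\sum_{\beta\in\Pi_i}x_\beta\beta .
\end{equation}
Indeed, this holds on $\fz_i$ by \eqref{one}, and on
$\ft_i\cap[\ff_i,\ff_i]$ by the definition of $x$.

\begin{proposition}\label{diagram}
The connected components of the diagram $\Delta$, with their subsets of
nodes from $\Omega$, are isomorphic. If $\Delta_0$ is one of them, then
$\Omega_0=\Omega\cap\Delta_0$ is an orbit of a group of automorphisms of
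$\Delta_0$. The number $\kappa=(cx)_W$ does not depend on $W\in\Omega$.
Either $\kappa=0$ and $\Delta_0$ is of affine type, or $0<\kappa<2$ and
$\Delta_0$ is of finite type.
\end{proposition}

\begin{proof}
Build the diagram $\overline\Delta$ in the same way from $\overline\Omega$
and $\overline\fa$. The Galois group acts on $\Delta\sqcup\overline\Delta$,
preserves $c$ and $x$, and is transitive on $\Omega\sqcup\overline\Omega$.
This gives the first three claims.

Take $\alpha\in I_i$ and let $\beta$ run over its unmarked neighbors in
$\Pi_i$. There is at least one, since $d\ge2$. Then
$\kappa=2-\sum_\beta x_\beta<2$. Evaluating \eqref{sum} on $\alpha^\vee$, we
get
\begin{equation}\label{kappa}
\kappa=\sum_{W\in\Omega\setminus I_i}\langle\lambda_W,\alpha^\vee\rangle
+\sum_{\alpha'\in I_i\setminus\{\alpha\}}|\langle\alpha',\alpha^\vee\rangle|
+\sum_\beta\bigl(|\langle\beta,\alpha^\vee\rangle|-1\bigr)x_\beta .
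\end{equation}
All terms are nonnegative. So $x>0$ and $cx\ge0$, and the last claim
follows from Vinberg's trichotomy \cite[Theorem~4.3]{Kac}.
\end{proof}

The pair $(\Delta_0,\Omega_0)$ has three further properties. The nodes of
$\Omega_0$ are pairwise non-adjacent. None of them is shorter than one of
its neighbors. By Proposition~\ref{aniso}, all components of
$\Delta_0\setminus\Omega_0$ are of type $A$.

\begin{lemma}\label{affine}
If $\kappa=0$, then we have one of the following cases. Here $a,b\ge2$,
nodes are numbered as in \cite{Kac}, and the standard module of a factor
is not distinguished from its dual.
\begin{center}\small
\begin{tabular}{r|l|l|l|l}
 & $\Delta_0$ & $\Omega_0$ & $W$ & $(S_i,P_i)$\\ \hline
1 & $A_l^{(1)}$ & gaps $a,b,a,b,\dots$ & $\CC^a\otimes\CC^b$ &
 $\SL(a,b,a,\dots)$\\
2 & $C_a^{(1)}$ & $\{0,a\}$ & $S^2\CC^a$ & $\Sp(a|0)$\\
3 & $D_a^{(1)}$, $a\ge4$ & $\{0,a\}$ & $\Lambda^2\CC^a$ & $\SO(a|0)$\\
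4 & $D_{a+3}^{(2)}$ & $\{1,a+1\}$ & $\CC^a\otimes S^2\CC^2$ & $\SO(a|3)$\\
5 & $D_{a+4}^{(1)}$ & $\{2,a+2\}$ & $\CC^a\otimes\CC^2\otimes\CC^2$ &
 $\SO(a|4)$\\
6 & $D_{a+6}^{(1)}$ & $\{3,a+3\}$ & $\CC^a\otimes\Lambda^2\CC^4$ &
 $\SO(a|6)$\\
7 & $D_{a+2}^{(1)}$ & four ends & $\CC^a$ & $\SO(1,a|2)$, $\SO(a|2)$,\\
 & & & & $\SL(1,a,1)$, $\SL(1,a)$\\
8 & $D_4^{(1)}$ & three ends & $\CC^3$ & $\SO(3|2)$, $\SL(1,3)$\\
9 & $E_6^{(1)}$ & two nodes of label $2$ & $\CC^2\otimes\CC^4$ & $\SL(2,4)$\\
10 & $E_6^{(1)}$ & three nodes of label $2$ & $\CC^2\otimes\CC^2$ &
 $\SL(2,2,2)$, $\SL(2,2)$\\
11 & $E_7^{(1)}$ & two nodes of label $3$ & $\CC^3\otimes\CC^3$ & $\SL(3,3)$
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
By \eqref{kappa}, the Cartan matrix of $\fs_i$ is the restriction of $c$ to
$\Pi_i$. Hence $\Pi_i$ is a proper connected subdiagram of a component
$\Delta_0$. A node outside $\Pi_i$ that is adjacent to $\Pi_i$ lies in
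$\Omega_0$. So $\Pi_i$ is a component of the diagram obtained from
$\Delta_0$ by deleting a nonempty part of $\Omega_0$, and
$I_i=\Pi_i\cap\Omega_0$. In particular, $|\Omega_0|\ge2$.

The affine diagrams with non-trivial automorphisms are $A_l^{(1)}$,
$B_l^{(1)}$, $C_l^{(1)}$, $D_l^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$,
$A_{2l-1}^{(2)}$ and $D_{l+1}^{(2)}$. In $A_l^{(1)}$ the gaps between
consecutive nodes of an orbit alternate. For $B_l^{(1)}$ and
$A_{2l-1}^{(2)}$, $l\ge3$, the complement of the only non-trivial orbit has
a double bond. For $C_l^{(1)}$ and $D_{l+1}^{(2)}$ the orbits are
$\{j,l-j\}$ with $j<l/2$. The condition on the complement gives $j\le1$,
and the condition on lengths leaves rows 2 and 4. For $D_l^{(1)}$,
$E_6^{(1)}$ and $E_7^{(1)}$, every non-trivial orbit of non-adjacent nodes
that is not equivalent to one in the table leaves a branch point in the
complement. The last column is obtained by deleting nodes.
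\end{proof}

\begin{lemma}\label{finite}
If $\kappa>0$, then one of the following holds.
\begin{enumerate}
\item[(a)] $(S_i,P_i)$ is $\SL(2,2)$, $\SO(1|3)$, $\SO(2|1)$ or $\SO(1|6)$.
\item[(b)] $\Delta_0=A_{a+3}$ with $a\ge2$, $\Omega_0=\{2,a+2\}$,
$W=\CC^a\otimes\CC^2$, and $(S_i,P_i)=\Sp(a|2)$.
\item[(c)] $\Delta_0=A_{d+1}$, $\Omega_0=\{1,d+1\}$, $W=\CC^d$, and $\kappa=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $|\Omega_0|=1$. Each component of $\Pi_i\setminus I_i$ is then
adjacent to exactly one node of $\Omega$, and this node lies in $I_i$. So
all $\lambda_W$ vanish on the unmarked coroots. By \eqref{one}, the first
sum in \eqref{kappa} is positive for some $\alpha\in I_i$. As $\kappa<2$,
this sum equals $1$ and $\alpha$ has no marked neighbors. It follows that
$I_i=\{\alpha\}$ and that $\sum\lambda_W$ is the fundamental weight
$\omega_\alpha$. Now \eqref{one} gives $\omega_\alpha(\omega_\alpha^\vee)=1$.
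Up to isomorphism, this equality holds only for the first node of $B_r$,
$C_r$ $(r\ge2)$ or $D_r$ $(r\ge3)$. Since $\Pi_i\setminus I_i$ has only
components of type $A$, we obtain (a).

Let $|\Omega_0|\ge2$. The possible pairs, the number $\kappa$, and the
values of $x$ at the neighbors of a node of $\Omega_0$ are as follows.
\begin{center}\small
\begin{tabular}{l|l|l|l}
$\Delta_0$ & $\Omega_0$ & $\kappa$ & neighbors\\ \hline
$A_l$ & $\{1,l\}$ & $1$ & $1$\\
$A_l$ & $\{k,l+1-k\}$, $2\le k<l/2$ & $1/k$ & $(k-1)/k$, \ $1$\\
$D_l$, $l\ge4$ & $\{l-1,l\}$ & $2/(l-1)$ & $2(l-2)/(l-1)$\\
$D_4$ & three ends & $1/2$ & $3/2$\\
$E_6$ & two neighbors of the branch node & $1/6$ & $1/2$, \ $4/3$
\end{tabular}
\end{center}
By \eqref{kappa}, the number $\kappa$ is a combination of $1$ and the
numbers in the last column with nonnegative integer coefficients. This
leaves the first line, which is (c), and the second line with $k=2$. In the
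latter case \eqref{kappa} says that every $\alpha\in I_i$ has no marked
neighbors and satisfies $\langle\beta,\alpha^\vee\rangle=-2$ for the
adjacent end $\beta$ of its component. A connected Dynkin diagram of finite
type has at most one multiple bond. Thus $|I_i|=1$, and we obtain (b).
\end{proof}

It remains to apply Lemma~\ref{divis}. Take $W\in\Omega_0$ with highest
weight $\mu$ and put $F=F_W$. By Proposition~\ref{orbit}, we have
$t_F(\mu)=0$. If $K_0$ is the field of definition of the component
$\Delta_0$, then $[F:K_0]=|\Omega_0|$.

Consider row 1 with $a\ne b$. An automorphism of $(\Delta_0,\Omega_0)$
fixing $W$ is trivial, and at most two automorphisms preserve a given
component of $\Delta_0\setminus\Omega_0$. Write $\mu=\omega+\omega'$
according to the two factors acting on $W$. The classes $t_F(\omega)$ and
$t_F(\omega')=-t_F(\omega)$ have the same order $n$, which divides $a$ and
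$b$. By Lemma~\ref{divis}, both $a$ and $b$ divide $2n$. Hence
$\{a,b\}=\{n,2n\}$. So row 1 gives only pairs of the series (1) and (2).
The same is true for rows 9--11.

In rows 2--6 and in case (b), the group $\SL_a$ is the only factor acting
non-trivially on both members of $\Omega_0$. Its field of definition is
therefore $K_0$, and $[F:K_0]=2$. We claim that $a$ divides $4$; in row 3 we
may assume for this that $a\ge5$. The group $\Gal(\overline\QQ/F)$ fixes the
restriction of $\mu$ to $\SL_a$, and thus it fixes the highest weight
$\omega$ of $\CC^a$. Modulo the root lattice, $2\omega$ is congruent to
$\mu$ in rows 2 and 3 and to $2\mu$ in the other cases. So
$2t_F(\omega)=0$, and Lemma~\ref{divis} gives the claim. In row 4 the weight
$\omega$ itself is congruent to $\mu$, whence $a=2$. Since
$\Sp(2|0)\cong\SO(1|3)$ and $\SO(4|0)\cong\SO(1|6)$, all the resulting pairs
are in the list.

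In row 7 we have $\mu=\omega$ and $[F:K_0]=4$, so $a=2$ or $a=4$. These
pairs are in the list, as $\SO(2|2)\cong\SL(1,2,1)$. So are the pairs of
row 8 and of case (a).

Finally, in case (c) we have $\mu=\omega$ and $[F:K_0]=2$, so $d=2$. Thus
the unmarked nodes of $\Pi_i$ are pairwise non-adjacent and have at most two
neighbors. Each marked node $\alpha$ has exactly one unmarked neighbor
$\beta$, with $\langle\alpha,\beta^\vee\rangle=-1$ and $x_\beta=1$. By
\eqref{kappa} with $\kappa=1$, the node $\alpha$ has at most one marked
neighbor. If it has one, then both bonds at $\alpha$ are simple. Otherwise
$\alpha$ is an end of $\Pi_i$ and $\langle\beta,\alpha^\vee\rangle\ge-2$.
Therefore $\Pi_i$ is a chain of type $A$, or of type $B$ with the short root
marked, and the block sizes alternate between $1$ and $2$. These are the
series (2) with $a=1$ and the series (4). The first part of
Theorem~\ref{main} is proved.

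\section{Construction of homogeneous manifolds}\label{five}

Now let $S$ be a simple simply connected group and $P$ a proper parabolic
subgroup. We keep the notation $I$, $\fu$, $\fu_\alpha$, $\fz$, and denote by
$A_P$ the derived group of a Levi subgroup of $P$. Put $k=\QQ(\sqrt{-1})$.

\begin{lemma}\label{constr}
Let $A=A_P\times A'$ be a connected semisimple group, and let $\Omega$ be a
finite set containing $I$. Let $W_j$, $j\in\Omega$, be simple $A$-modules of
the same dimension such that $A$ acts on their sum with finite kernel.
Assume the following.
\begin{enumerate}
\item[(i)] $W_\alpha=\fu_\alpha$ for $\alpha\in I$. For $j\notin I$ we have
$W_j=(V_j/\fu V_j)\otimes W'_j$, where $W'_j$ is an $A'$-module and $V_j$ is
a simple $S$-module with lowest weight $-\lambda_j$. Moreover,
$\sum_{j\notin I}\lambda_j(\omega_\alpha^\vee)=1$ for all $\alpha\in I$.
\item[(ii)] There are an anisotropic $k$-form $\bA$ of $A$, a finite
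extension $F/k$ and an $\bA$-module $W$ over $F$ such that the $W_j$ are the
modules obtained from $W$ by the $k$-embeddings $F\to\CC$.
\end{enumerate}
Then $(S,P)$ is active for a compact homogeneous manifold with Tits base $S/P$.
\end{lemma}

\begin{proof}
Let $T=\{(t_j)\in(\CC^\times)^\Omega:\prod t_j=1\}$, and let $T'\subset T$ be
the subtorus given by $t_\alpha=1$ for $\alpha\in I$. Set
$$
V=\bigoplus_{j\notin I}V_j\otimes W_j',\qquad
G=(S\times A'\times T')\ltimes V,\qquad
N=(P\times A'\times T')\ltimes V,
$$
where $T'$ multiplies the $j$-th summand by $t_j$. The quotient of $N$ by
the connected normal subgroup with Lie algebra $\fh=[\fu,\fu]+\fu V$ has
the form $R\ltimes\bigoplus_{j\in\Omega}W_j$ with $R$ reductive. By (i), the
action on $\bigoplus W_j$ identifies $\fz\oplus\mathrm{Lie}\,T'$ with
$\mathrm{Lie}\,T$. Hence $R$ and $A\times T$ have the same image in
$\mathrm{GL}(\bigoplus W_j)$, and both act with finite kernel.

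By (ii), we have $\bigoplus W_j=W\otimes_k\CC$. The torus $\mathbf T$ of
elements of norm one in $F/k$ is an anisotropic $k$-form of $T$, and it acts
on $W$ by scalars. Choose a lattice $\Lambda\subset W$ and an arithmetic
subgroup of $\bA\times\mathbf T$ preserving $\Lambda$. Since this group is
anisotropic and $k$ is imaginary quadratic, the subgroup is a cocompact
lattice in $A\times T$ \cite[Theorem~4.12]{PR}. We obtain a cocompact lattice
in $R\ltimes\bigoplus W_j$. Let $H$ be its preimage in $N$.

The manifold $G/H$ is compact. The parabolic subgroup $N$ contains $H$ and
normalizes $H^0$, so $G/H\to G/N=S/P$ is the Tits fibration. An ideal of
$\fg$ contained in $\fh$ is an $S$-submodule of $\fu V$ and thus is zero. So
the action is locally effective. Some $\lambda_j$ is nonzero, hence $S$ is
active.
\end{proof}

The next lemma is standard, and we include its short proof.

\begin{lemma}\label{unitary}
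Let $F/K$ be a quadratic extension of number fields, and let $D$ be a
central division $F$-algebra whose corestriction to $K$ splits. For $e=1,2$
there is an anisotropic $K$-group $\SU_e(D)$ which becomes $\SL_e(D)$ over
$F$ and for which $\Gal(F/K)$ interchanges the standard module and its dual.
\end{lemma}

\begin{proof}
The algebra $D$ has an $F/K$-involution $\tau$ \cite[Theorem~3.1]{KMRT}. For
$e=1$ take $\SU(D,\tau)$. For $e=2$ take the group of the hermitian form
$\langle1,-c\rangle$, where $c=\tau(c)\ne0$ and the reduced norm of $c$ is
not a norm from $F$. This form is anisotropic, because $c$ is not of the
shape $\tau(z)z$. To find $c$, choose a finite place $v$ of $K$ which is
inert in $F$ and at which $D$ splits. Every element of $K_v^\times$ is the
reduced norm of a symmetric element over $K_v$, and weak approximation
applies.
\end{proof}

We check the conditions of Lemma~\ref{constr} for all pairs of the list.
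Division algebras are prescribed by their local invariants.

\smallskip
{\it The four series.} Let $a\ge1$ and $b=ea$ with $e\in\{1,2\}$. For a large
number $s$, take a Galois extension $F/k$ whose group $E$ is dihedral of
order $2s$. Let $\sigma_1,\sigma_2$ be reflections generating $E$, with
fixed fields $K_1,K_2$, and let $\varepsilon$ be the character of $E$ with
$\varepsilon(\sigma_1)=\varepsilon(\sigma_2)=-1$. Choose a finite place $w$ of
$F$ over a completely split place of $k$. Let $D$ be the division algebra
over $F$ with invariant $\varepsilon(\sigma)/a$ at $\sigma w$ for
$\sigma\in E$, and with invariant zero elsewhere. It has degree $a$, and its
corestrictions to $K_1$ and $K_2$ split. Set
$$
\bA=\Res_{K_1/k}\SU_1(D)\times\Res_{K_2/k}\SU_e(D),\qquad
W=\mathrm{Hom}_D(D^e,D).
$$
The conjugates of $W$ are indexed by $E$. The factors of $A=\bA(\CC)$ are
indexed by the cosets of $\langle\sigma_1\rangle$ and
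$\langle\sigma_2\rangle$. They are incident as the edges and the vertices
of a $2s$-gon, and each factor acts on its two edges through mutually dual
modules. Thus we can write
$$
A=\prod_{j\in\ZZ/2s}\SL_{a_j},\qquad
W_j=\mathrm{Hom}(\CC^{a_{j+1}},\CC^{a_j}),
$$
where the $a_j$ alternate between $a$ and $b$, starting with either value.

For $\SL(a_1,\dots,a_t)$ with $t\le2s-2$, the modules $\fu_\alpha$ are
$W_1,\dots,W_{t-1}$. Let $V_t$ be the standard $S$-module, $V_0$ its dual,
and let the other $V_j$ be trivial. For $\SO(a_1,\dots,a_t\,|\,1)$ from the
series (3) or (4) we have $a_{t+1}=1$, and the modules $\fu_\alpha$ are
$W_1,\dots,W_t$. Let $V_0$ be the standard module and let the other $V_j$ be
trivial. In both cases $\sum\lambda_j$ is the sum of all simple roots of
$S$, so (i) holds.

\smallskip
{\it Sporadic pairs with $|\Omega|=2$.} Fix a quadratic extension $F/k$. Let
$D_0$ be a quaternion algebra over $k$ ramified at exactly two places, both
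split in $F$. Then $D=D_0\otimes_kF$ is a division algebra with split
corestriction. Put $\bB_2=\SL_1(D_0)$ and $\bB_4=\SU_2(D)$. For $a=2,4$ the
group $\bB_a$ is an anisotropic form of $\SL_a$, and its standard module has
Tits class $[D]$ over $F$.

For $\SO(1|3)\cong\Sp(2|0)$, $\Sp(4|0)$ and $\SO(1|6)\cong\SO(4|0)$, take
$\bA=\bB_a$. The module $\fu_\alpha$ is $S^2\CC^a$ or $\Lambda^2\CC^4$. Its
Tits class is $2[D]=0$, so it is defined over $F$. Its conjugate is the dual
module, which equals $V/\fu V$ for the adjoint module $V$ of $S$.

For $\Sp(a|2)$, $\SO(a|4)$ and $\SO(a|6)$ with $a=2,4$, we have
$\fu_\alpha=\CC^a\otimes U$, where $U$ is $\CC^2$, $\CC^2\otimes\CC^2$ or
$\Lambda^2\CC^4$. Let $\bB$ be the anisotropic $F$-group
$$
\SL_1(D),\qquad \SL_1(D_1)\times\SL_1(D_2),\qquad \SL_1(D_3),
$$
respectively. Here $D_1,D_2$ are quaternion division algebras with
$[D_1]+[D_2]=[D]$. The algebra $D_3$ has invariants
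$\frac14,\frac14,-\frac14,-\frac14$ at the four places where $D$ ramifies,
so $2[D_3]=[D]$. In each case $U$ has Tits class $[D]$. Put
$\bA=\bB_a\times\Res_{F/k}\bB$. Then $\CC^a\otimes U$ is defined over $F$.
Its conjugate is $(\CC^a)^*\otimes U'$, where $U'$ is a module over the
second copy $A'$ of $\bB(\CC)$, and $(\CC^a)^*=V/\fu V$ for the standard
module $V$ of $S$. For $\SO(2|3)$ we proceed in the same way with
$U=S^2\CC^2$ and $\bB=\SL_1(D)$, but we replace $\bB_2$ by $\SL_1(D_0')$ for a
quaternion division algebra $D_0'$ over $k$ that is split by $F$.

In all these cases the highest weight of the self-dual module $V$ has
coefficient $1$ at $\alpha$, so (i) holds.

\smallskip
{\it The remaining pairs.} Here $A=A_P=\SL_a$, and we take the following
weights $\lambda_j$, in the numbering of Bourbaki.
\begin{center}\small
\begin{tabular}{c|l|l}
$a$ & pairs and weights & modules $W_j$\\ \hline
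2 & $\SO(1,2|2)$: $\omega_2$ & four copies of $\CC^2$\\
3 & $\SO(3|2)$: $\omega_2$; \quad $\SL(1,3)$: $\omega_2,\omega_2$ &
 three copies of $\CC^3$\\
4 & $\SO(1,4|2)$: $\omega_2$; \quad $\SO(4|2)$: $\omega_1,\omega_1$; &
 two copies of $\CC^4$ and\\
 & $\SL(1,4,1)$: $\omega_2,\omega_4$; \quad
 $\SL(1,4)$: $\omega_2,\omega_4,\omega_4$ & two copies of $(\CC^4)^*$
\end{tabular}
\end{center}
In each case the sum of the weights has coefficient $1$ at every marked
root. For $a=2,3$, let $\bA$ be the group of elements of reduced norm one in
a division algebra of degree $a$ over $k$. Its standard module is defined
over a splitting field of degree $4$ or $3$, respectively. For $a=4$, let
$\bA=\bB_4$. Its standard module is defined over a quadratic extension of
$F$ that splits $D$, and has the four required conjugates over $k$.

All pairs of the list are realized. This completes the proof of
Theorem~\ref{main} and of Corollary~\ref{types}.

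\section{Some consequences}\label{six}

Let us return to the notation of Section~\ref{two}, and let $S$, $P$, $U$ be
the groups with Lie algebras $\fs$, $\fp$, $\fu$. Then $X=S\times_P(N/H)$.
We say that the Tits fibration of $G/H$ is {\it reductive} if $U$ acts on
the fiber trivially. In this case $X$ is associated with the principal
bundle $S/U\to S/P$, whose structure group $P/U$ is reductive.

\begin{proposition}
A flag manifold $Y$ is the base of a non-reductive Tits fibration if and
only if one of its irreducible factors is $S_i/P_i$ for a pair listed in
Theorem~\ref{main}. For any other $Y$, every compact homogeneous manifold
$G/H$ with Tits base $Y$ has the form $(S/U)\times_{P/U}(N/H)$, and $\fs$ is
a direct summand of $\fg$.
\end{proposition}

\begin{proof}
By Proposition~\ref{active}, the fibration is reductive exactly when no
$\fs_i$ is active, that is, when $[\fs,\fr]=0$. It remains to apply
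Theorem~\ref{main} and to multiply the manifolds of Section~\ref{five} by
flag manifolds.
\end{proof}

\begin{corollary}
The flag manifolds with second Betti number one that are bases of
non-reductive Tits fibrations are the following:
\begin{enumerate}
\item the Grassmannians $\mathrm{Gr}(a,2a)$ and $\mathrm{Gr}(a,3a)$, $a\ge1$;
\item the projective spaces $\PP^3$, $\PP^4$ and the quadrics $Q^3$, $Q^6$;
\item the orthogonal Grassmannians $\mathrm{OG}(2,7)$, $\mathrm{OG}(2,8)$,
$\mathrm{OG}(2,10)$, $\mathrm{OG}(4,12)$, $\mathrm{OG}(4,14)$;
\item the symplectic Grassmannians $\mathrm{IG}(2,6)$, $\mathrm{IG}(4,8)$,
$\mathrm{IG}(4,10)$.
\end{enumerate}
In particular, $\PP^n$ occurs if and only if $1\le n\le4$.
\end{corollary}

\begin{example}
For $\PP^3$ the construction gives a manifold of dimension $22$ with a
transitive action of the group
$$
(\SL_4\times\CC^\times)\ltimes(\Lambda^2\CC^4\oplus\Lambda^2\CC^4).
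$$
Up to isogeny, the fiber is a quotient of
$(\SL_3\times T)\ltimes\mathrm{Mat}_3(\CC)$, where $\SL_3$ acts by left
multiplication and its diagonal torus $T$ acts by right multiplication. The
lattice comes from an order in a division algebra of degree three over
$\QQ(\sqrt{-1})$.
\end{example}

\begin{remark}
Theorem~\ref{main} determines the active factors and their flag manifolds.
It does not enumerate the manifolds over a given base. Already over a point
this would require a description of all cocompact lattices in complex Lie
groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ak} D.N.~Akhiezer, {\it Lie group actions in complex analysis},
Vieweg, Braunschweig, 1995.

\bibitem{BR} A.~Borel and R.~Remmert, \"Uber kompakte homogene K\"ahlersche
Mannigfaltigkeiten, {\it Math. Ann.} {\bf 145} (1962), 429--439.

\bibitem{Gu1} D.~Guan, Classification of compact complex homogeneous spaces
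with invariant volumes, {\it Trans. Amer. Math. Soc.} {\bf 354} (2002),
4493--4504.

\bibitem{Gu2} D.~Guan, Toward a classification of compact complex
homogeneous spaces, {\it J. Algebra} {\bf 273} (2004), 33--59.

\bibitem{Kac} V.G.~Kac, {\it Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost and J.-P.~Tignol,
{\it The book of involutions}, Amer. Math. Soc., Providence, 1998.

\bibitem{OP} M.~Otte and J.~Potters, Beispiele homogener Mannigfaltigkeiten,
{\it Manuscripta Math.} {\bf 10} (1973), 117--127.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, {\it Algebraic groups and number
theory}, Academic Press, Boston, 1994.

\bibitem{Ra} M.S.~Raghunathan, {\it Discrete subgroups of Lie groups},
Springer, Berlin, 1972.

\bibitem{Sch} W.~Scharlau, {\it Quadratic and Hermitian forms}, Springer,
Berlin, 1985.

\bibitem{SW} D.M.~Snow and J.~Winkelmann, Compact complex homogeneous
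manifolds with large automorphism groups, {\it Invent. Math.} {\bf 134}
(1998), 139--144.

\bibitem{Ti1} J.~Tits, Espaces homog\`enes complexes compacts,
{\it Comment. Math. Helv.} {\bf 37} (1962), 111--120.

\bibitem{Ti2} J.~Tits, Repr\'esentations lin\'eaires irr\'eductibles d'un
groupe r\'eductif sur un corps quelconque, {\it J. Reine Angew. Math.}
{\bf 247} (1971), 196--220.

\bibitem{Wa1} H.-C.~Wang, Closed manifolds with homogeneous complex
structure, {\it Amer. J. Math.} {\bf 76} (1954), 1--32.

\bibitem{Wa2} H.-C.~Wang, Complex parallisable manifolds,
{\it Proc. Amer. Math. Soc.} {\bf 5} (1954), 771--776.

\end{thebibliography}

\end{document}
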